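\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}_{\alpha,\lambda}}
\newcommand{\G}{\mathcal{G}_{\alpha,\lambda}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{\textbf{Optimal nonlinearities and optimal data for\\ widely degenerate parabolic equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the equation
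\[
\partial_t u-\dv\Big((|Du|-\lambda)_+^{p-1}\frac{Du}{|Du|}\Big)=f,\qquad p\ge2,\quad\lambda\ge0 .
\]
For $p>2$ and $\lambda>0$, Ambrosio proved that a function $\V(Du)$, which vanishes to order $\frac{p+1}{2}+\alpha$ at $|Du|=\lambda$, has locally square integrable spatial derivatives if $\alpha\ge\frac{p+1}{2(p-1)}$ and $f$ is locally in $L^{p'}(B^{(p-2)/p}_{p',1})$. We show that, for data in $L^{p'}(B^{(p-2)/p}_{p',d})$, this conclusion holds for all solutions if and only if $\alpha\ge0$ and $d\le p'$. We also find the optimal order of vanishing along a whole line of critical spaces, which includes square integrable data. As a consequence of our estimates, the time derivative belongs to $L^{p'}_{loc}$ for every $\lambda\ge0$.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, and let $T>0$, $p\ge2$ and $\lambda\ge0$. This paper concerns the second-order regularity of local weak solutions of
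\begin{equation}\label{eq:main}
\partial_t u-\dv\Big((|Du|-\lambda)_+^{p-1}\frac{Du}{|Du|}\Big)=f\qquad\text{in }\Omega_T=\Omega\times(0,T).
\end{equation}
The equation models gas filtration with a threshold pressure gradient \cite{AP}, and its stationary form arises in congested transport \cite{BCS}. There is no diffusion where $|Du|\le\lambda$. One can therefore only hope to differentiate functions of $Du$ that vanish on this set. Two questions arise: how fast must such a function vanish, and how regular must $f$ be? We answer both on the critical Besov scale.

We first recall what is known. Put $H_\gamma(\xi)=(|\xi|-\lambda)_+^\gamma\,\xi/|\xi|$. If $f$ has a suitably integrable spatial gradient, then $H_{p/2}(Du)\in L^2_{loc}(0,T;W^{1,2}_{loc})$ by \cite{AP}; for the $p$-Laplacian see \cite{DMS}. For the stationary $p$-Poisson equation with $p>2$, Brasco and Santambrogio \cite{BS} identified $(p-2)/p$ as the critical order of differentiability of $f$. Irving and Koch \cite{IK} reached this order in the space $B^{(p-2)/p}_{p',1}$, where $p'=p/(p-1)$. To treat such data when $\lambda>0$, the papers \cite{AGP,Amb} use the field
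\begin{equation}\label{eq:V}
\V(\xi)=\G\big((|\xi|-\lambda)_+\big)\frac{\xi}{|\xi|},\qquad
\G(y)=\int_0^y \sigma^{\frac{p-2}{2}}\Big(\frac{\sigma}{\sigma+\lambda}\Big)^{\frac{1+2\alpha}{2}}d\sigma .
\end{equation}
We allow every $\alpha\ge-\frac12$. We have $\V=\frac2pH_{p/2}$ if $\alpha=-\frac12$ or $\lambda=0$. For $\lambda>0$, $\G(y)$ is comparable to $y^{\frac{p+1}{2}+\alpha}$ near $y=0$, so a smaller $\alpha$ gives a stronger result. The main theorem of Ambrosio \cite{Amb} states that, for $p>2$,
\begin{equation}\label{eq:goal}
\V(Du)\in L^2_{loc}\big(0,T;W^{1,2}_{loc}(\Omega,\R^n)\big)
\end{equation}
whenever
\[
f\in L^{p'}_{loc}\Big(0,T;B^{\frac{p-2}{p}}_{p',1,loc}(\Omega)\Big)\qquad\text{and}\qquad\alpha\ge\alpha_*:=\frac{p+1}{2(p-1)} .
\]
For $p=2$, the same paper requires $f\in L^2_{loc}$ and $\alpha\ge\frac32$. The elliptic counterpart, with $\alpha=\alpha_*$, is due to Ambrosio, Grimaldi and Passarelli di Napoli \cite{AGP}. Very recently, Kim \cite{Kim} classified the spaces $B^{(p-2)/p}_{b,d}$ that are admissible in the elliptic problem for this same exponent $\alpha_*$. They include $B^{(p-2)/p}_{p',p'}=W^{(p-2)/p,p'}$.

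To state our results, for $1<q\le2$ we set $s_q=\frac2q-1$ and consider the hypothesis
\begin{equation}\tag{$\mathrm H_q$}
f\in L^q_{loc}\big(0,T;W^{s_q,q}_{loc}(\Omega)\big).
\end{equation}
Here $W^{0,2}=L^2$, and $s_{p'}=(p-2)/p$. For a cylinder $Q_R=B_R\times(t_0-R^2,t_0)\Subset\Omega_T$ we write
\[
\mathcal F_q(R)=\int_{t_0-R^2}^{t_0}[f(\cdot,t)]^q_{W^{s_q,q}(B_R)}\,dt,
\]
where $[\,\cdot\,]$ is the Gagliardo seminorm if $q<2$ and the $L^2$ norm if $q=2$. We also write $P(\xi)=(|\xi|-\lambda)_+$.

\begin{thm}\label{thm:1}
Let $n\ge2$, $p\ge2$ and $\lambda\ge0$, and let $u$ be a local weak solution of \eqref{eq:main} with $f$ satisfying $(\mathrm H_{p'})$. Then \eqref{eq:goal} holds for every $\alpha\ge0$. For every $Q_R\Subset\Omega_T$,
\begin{equation}\label{eq:est}
\int_{Q_{R/2}}|D_x\V(Du)|^2\,dx\,dt\le\frac{C}{R^2}\int_{Q_R}\big(P(Du)^p+P(Du)^2\big)\,dx\,dt+C\,\mathcal F_{p'}(R),
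\end{equation}
where $C$ depends only on $n$ and $p$. If $\lambda=0$ and $p>2$, then also
\[
Du\in L^p_{loc}\big(0,T;W^{2/p,p}_{loc}(\Omega,\R^n)\big).
\]
\end{thm}

Compared with \cite{Amb}, the order of vanishing drops from $\frac p2+p'$ to $\frac{p+1}2$, the third Besov index rises from $1$ to $p'$, and the order $2/p$ in the last assertion is attained. Applied to stationary solutions, the theorem also lowers the exponent $\alpha_*$ of \cite{AGP,Kim} to $0$ for data in $W^{(p-2)/p,p'}_{loc}$.

The same proof works on the whole line of spaces $(\mathrm H_q)$. Put
\[
\alpha_q=\frac{(p-1)q-p}{2},\qquad \gamma_q=\frac{p+1}{2}+\alpha_q=\frac{(p-1)q+1}{2}.
\]
Thus $\alpha_{p'}=0$, $\alpha_2=\frac{p-2}2$, and $\alpha_q\downarrow-\frac12$ as $q\downarrow1$.

\begin{thm}\label{thm:2}
Let $n\ge2$, $p\ge2$, $\lambda>0$ and $1<q\le2$. Assume $(\mathrm H_q)$, and if $q<p'$ assume also $(\mathrm H_{p'})$. Then every local weak solution of \eqref{eq:main} satisfies \eqref{eq:goal} for all $\alpha\ge\alpha_q$. If $q\ge p'$, then \eqref{eq:est} holds with $\lambda^{-2\alpha_q}\mathcal F_q(R)$ in place of $\mathcal F_{p'}(R)$ and with $C=C(n,p,q)$.
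\end{thm}

For $L^2$ data, Gentile and Passarelli di Napoli \cite{GP} had treated a function of the gradient that is cut off at a positive distance from the degeneracy set. The optimal power for $L^2$ data in the elliptic problem was found in \cite{Kim}.

The next two theorems show that our assumptions cannot be relaxed. In particular, the order $\gamma_q$ cannot be improved even by a logarithm.

\begin{thm}\label{thm:3}
Let $n\ge2$, $p\ge2$, $\lambda>0$ and $1<q\le2$. Let $G:[0,\infty)\to[0,\infty)$ be continuous and non-decreasing, with
\[
G(0)=0\qquad\text{and}\qquad\limsup_{y\downarrow0}\,y^{-\gamma_q}G(y)=\infty .
\]
Then there is a local weak solution of \eqref{eq:main} with $|Du|\le2\lambda$ such that
\[
f\in L^2(\Omega_T),\qquad f\in L^m_{loc}\big(0,T;B^{s_m}_{m,1,loc}(\Omega)\big)\quad\text{for all }m\in[q,2),
\]
and $G(P(Du))\notin L^2_{loc}(0,T;W^{1,2}_{loc}(\Omega))$. In particular, Theorems \ref{thm:1} and \ref{thm:2} fail for $\alpha<0$ and for $\alpha<\alpha_q$, respectively.
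\end{thm}

\begin{thm}\label{thm:4}
Let $n\ge2$, $p>2$ and $\lambda\ge0$. There is a local weak solution of \eqref{eq:main} with bounded gradient such that
\[
f\in L^m_{loc}\Big(0,T;B^{\frac{p-2}{p}}_{p',d,loc}(\Omega)\Big)\qquad\text{whenever }1\le m<d\le\infty,
\]
and \eqref{eq:goal} fails for every $\alpha\ge-\frac12$.
\end{thm}

Since $B^s_{p',d}\subset B^s_{p',p'}=W^{s,p'}$ for $d\le p'$, Theorems \ref{thm:1}, \ref{thm:3} and \ref{thm:4} give the following characterization.

\begin{cor}\label{cor}
Let $n\ge2$, $p>2$, $\lambda>0$, $\alpha\ge-\frac12$ and $1\le d\le\infty$. Property \eqref{eq:goal} holds for all local weak solutions of \eqref{eq:main} with $f\in L^{p'}_{loc}(0,T;B^{(p-2)/p}_{p',d,loc}(\Omega))$ if and only if
\[
\alpha\ge0\qquad\text{and}\qquad d\le p'.
\]
For $\lambda=0$ the condition is $d\le p'$. For $p=2$, $\lambda>0$ and $f\in L^2_{loc}(\Omega_T)$ it is $\alpha\ge0$.
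\end{cor}

\begin{rem}
For $\lambda>0$, the field $H_{p/2}(Du)$ can therefore fail to be in $L^2_{loc}(W^{1,2}_{loc})$ even under the hypothesis of \cite{Amb}. Theorem \ref{thm:4} also shows that the time exponent $p'$ in Theorem \ref{thm:1} cannot be lowered. Finally, in the stationary planar problem with $\alpha=\alpha_*$ and $\lambda>0$, some indices $d>p'$ are admissible \cite{Kim}. By Corollary \ref{cor}, this gain does not survive in the evolution problem.
\end{rem}

To prove Theorem \ref{thm:1}, we multiply the equation by the divergence of a cut-off of $H_1(Du)$. A multiplier of divergence form, built from the flux itself, was used by Cianchi and Maz'ya \cite{CM} for the parabolic $p$-Laplacian. The resulting energy gives different weights to the normal, mixed and tangential second derivatives. The datum is paired only with a divergence, which contains no mixed derivatives. Lemma \ref{lem:dual} makes the duality argument of \cite{BS,AGP,Amb} sensitive to this fact.

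Two ingredients of this argument are close to earlier work. The full weighted energy appears in \cite[Lemma 2.2]{Kim}, and related terms are retained in \cite{ISV}. A splitting of the multiplier by amplitude, in the manner of the Marcinkiewicz interpolation theorem, is used in the planar part of \cite[Section 2]{Kim}. Here the splitting is applied in every dimension and to a multiplier that vanishes only linearly, which is what yields $\alpha=0$.

The example in Theorem \ref{thm:3} uses the time variable. As long as $|Du|\le\lambda$, the equation reads $\partial_tu=f$. A finely corrugated profile can thus be built slowly, at a negligible cost in $L^q(dt)$. A datum with no fine oscillation then pushes this profile just beyond the threshold, where the corrugation is seen by $P(Du)$.

\begin{rem}
The stationary cones of \cite[Lemmas 2.5 and 2.6]{Kim} oscillate on the same scale as our profiles. They are used there for $\alpha=\alpha_*$, but their estimates point to an obstruction whenever $2\alpha<(p-1)d-p$. This is our threshold when $d=p'$, and it is void for the class $d=1$ of \cite{Amb}, which Theorem \ref{thm:3} covers. We do not determine the best $\alpha$ for \emph{stationary} solutions when $d<p'$.
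\end{rem}

Our last result was proved in \cite{Amb} for $\lambda=0$ and $d=1$.

\begin{thm}\label{thm:5}
Under the assumptions of Theorem \ref{thm:1}, $\partial_tu\in L^{p'}_{loc}(\Omega_T)$. If $\mathcal M$ denotes the right-hand side of \eqref{eq:est}, then
\[
\|\partial_tu\|_{L^{p'}(Q_{R/2})}\le C(n,p)\,\|P(Du)\|_{L^p(Q_R)}^{\frac{p-2}{2}}\,\mathcal M^{\frac12}+\|f\|_{L^{p'}(Q_{R/2})} .
\]
\end{thm}

\subsection{Plan of the paper}

Section \ref{sec:prelim} contains the notation and the pointwise inequalities. In Section \ref{sec:spaces} we define the function spaces and prove the duality estimate. Section \ref{sec:reg} introduces the approximating problems and the uniform estimates. Theorems \ref{thm:1} and \ref{thm:2} are proved in Section \ref{sec:proofs}, Theorem \ref{thm:5} in Section \ref{sec:time}, and Theorems \ref{thm:3} and \ref{thm:4} in Section \ref{sec:counter}.

\section{Preliminaries}\label{sec:prelim}

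\subsection{Notation and essential definitions}

The letters $c$ and $C$ stand for positive constants that may change from line to line. The operators $D$ and $\dv$ act on the space variables, $|X|$ is the Frobenius norm of a matrix, and $\tau_hg(x)=g(x+h)-g(x)$. We put $\|g\|_{W^{1,\infty}}=\|g\|_\infty+\|Dg\|_\infty$ and abbreviate $A=H_{p-1}$. All radial fields are zero at the origin.

\begin{defn}
A function $u\in C^0(0,T;L^2(\Omega))\cap L^p_{loc}(0,T;W^{1,p}_{loc}(\Omega))$ is a \emph{local weak solution} of \eqref{eq:main} if $\partial_tu-\dv A(Du)=f$ in the sense of distributions in $\Omega_T$.
\end{defn}

We use the chain rule in the following form. Let $F$ be locally Lipschitz on $\R^n$, zero on $\{|\xi|\le\lambda\}$ and $C^1$ on $\{|\xi|>\lambda\}$. If $v\in W^{2,2}\cap W^{1,\infty}$, then $F(Dv)\in W^{1,2}$. Its derivative equals $DF(Dv)D^2v$ a.e.\ on $\{|Dv|>\lambda\}$, and it vanishes a.e.\ elsewhere.

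\subsection{Algebraic inequalities}

The first inequality is \cite[Lemma 4.1]{BCS}; see also \cite{Amb}.

\begin{lem}\label{lem:mono}
For $p\ge2$, $\lambda\ge0$ and $\xi,\eta\in\R^n$,
\[
\langle A(\xi)-A(\eta),\xi-\eta\rangle\ge\frac4{p^2}\,|H_{p/2}(\xi)-H_{p/2}(\eta)|^2 .
\]
\end{lem}

For $|\xi|>\lambda$ and a symmetric matrix $X$, set
\[
P=P(\xi),\qquad\omega=\frac{P}{|\xi|}\in(0,1],\qquad\nu=\frac\xi{|\xi|},\qquad\Pi=I-\nu\otimes\nu,
\]
\[
X_1=|\langle X\nu,\nu\rangle|,\qquad X_2=|\Pi X\nu|,\qquad X_3=|\Pi X\Pi|,
\]
and define
\begin{equation}\label{eq:E}
\E=\E(\xi,X)=P^{p-2}\big(X_1^2+\omega X_2^2+\omega^2X_3^2\big).
\end{equation}
For $|\xi|\le\lambda$ we put $\E=0$.

\begin{defn}
Let $K\ge1$. A function $w:(0,\infty)\to(0,\infty)$ is a \emph{$K$-admissible weight} if $b(y)=yw(y)$ extends to a $C^1$ function on $[0,\infty)$ with $b(0)=0$, and $K^{-1}w\le b'\le Kw$. We associate with $w$ the field $\B(\xi)=b(P(\xi))\,\xi/|\xi|$.
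\end{defn}

\begin{lem}\label{lem:alg}
Let $w$ be $K$-admissible, $|\xi|>\lambda$, $X$ symmetric and $\alpha\ge-\frac12$. Evaluate $w,b,b'$ at $P$ and all fields at $\xi$. Then, with $C=C(n,p,K)$,
\begin{align}
\tr(DA\,X\,D\B\,X)&\ge K^{-1}w\E, & \tr(X\,D\B\,X)&\ge K^{-1}w|X\nu|^2,\label{eq:a1}\\
|DA\,X\,\B|&\le C(w\E)^{\frac12}(wP^p)^{\frac12}, & |\tr(D\B\,X)|+b'X_1&\le CwP^{\frac{2-p}2}\E^{\frac12},\label{eq:a2}\\
|\tr(DA\,X)|&\le C(n,p)P^{\frac{p-2}2}\E^{\frac12}, & |D\V\,X|^2&\le2\omega^{2\alpha}\E .\label{eq:a3}
\end{align}
\end{lem}

\begin{proof}
Differentiation gives
\[
DA=P^{p-2}\big((p-1)\,\nu\otimes\nu+\omega\Pi\big),\qquad D\B=b'\,\nu\otimes\nu+w\omega\,\Pi .
\]
Both matrices are diagonal in an orthonormal basis whose first vector is $\nu$. Hence
\begin{align*}
\tr(DA\,X\,D\B\,X)&=P^{p-2}\big[(p-1)b'X_1^2+\big((p-1)w+b'\big)\omega X_2^2+w\omega^2X_3^2\big],\\
\tr(X\,D\B\,X)&=b'|X\nu|^2+w\omega|\Pi X|^2,
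\end{align*}
which gives \eqref{eq:a1}. Moreover,
\begin{gather*}
|DA\,X\,\B|\le wP^{p-1}\big((p-1)X_1+\omega X_2\big),\qquad
|\tr(D\B\,X)|\le b'X_1+\sqrt n\,w\omega X_3,\\
|\tr(DA\,X)|\le P^{p-2}\big((p-1)X_1+\sqrt n\,\omega X_3\big).
\end{gather*}
Each of $X_1$, $\omega X_2$ and $\omega X_3$ is at most $P^{(2-p)/2}\E^{1/2}$. This proves \eqref{eq:a2} and the first part of \eqref{eq:a3}.

Finally, $\G'(P)^2=P^{p-2}\omega^{1+2\alpha}$. Since $\G'$ is non-decreasing, $\G(P)/|\xi|\le\omega\,\G'(P)$. Therefore
\[
|D\V\,X|^2\le P^{p-2}\omega^{1+2\alpha}\big(X_1^2+X_2^2+\omega^2(X_2^2+X_3^2)\big)\le2\omega^{2\alpha}\E .\qedhere
\]
\end{proof}

\section{Functional spaces}\label{sec:spaces}

Let $0<s<1$, $1\le m<\infty$ and $1\le d\le\infty$. We use the norm
\[
\|g\|_{B^s_{m,d}(\R^n)}=\|g\|_{L^m}+\Big\|\,|h|^{-s}\|\tau_hg\|_{L^m}\Big\|_{L^d(\{|h|<1\},\,|h|^{-n}dh)},
\]
which is equivalent to the Fourier-analytic one \cite[Section 2.5.12]{Tri}. These spaces increase with $d$, and $B^s_{m,m}=W^{s,m}$. The Gagliardo seminorm on an open set $U$ is given by
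\[
[g]^m_{W^{s,m}(U)}=\int_U\int_U\frac{|g(x)-g(y)|^m}{|x-y|^{n+sm}}\,dx\,dy .
\]
For any of these spaces $Y$, we write $g\in L^r_{loc}(0,T;Y_{loc}(\Omega))$ if $\eta g\in L^r_{loc}(0,T;Y(\R^n))$ for all $\eta\in C_0^\infty(\Omega)$. Since $\|\tau_h(\eta g)\|_{L^m}\le C\min\{\|g\|_\infty,|h|\,\|g\|_{W^{1,\infty}}\}$, we have
\begin{equation}\label{eq:interp}
\|\eta g\|_{B^s_{m,1}}\le C(n,s,m,\eta)\,\|g\|_\infty^{1-s}\|g\|_{W^{1,\infty}}^s .
\end{equation}

For $Z\in W^{1,2}(\R^n,\R^n)$, define
\[
\mathcal DZ=|\dv Z|+\Big|\Big\langle D|Z|,\frac Z{|Z|}\Big\rangle\Big|\quad\text{on }\{Z\ne0\},\qquad\mathcal DZ=0\quad\text{elsewhere}.
\]
The point of the next lemma is that its right-hand side contains $\mathcal DZ$ and not the full gradient of $Z$.

\begin{lem}\label{lem:dual}
Let $1<q\le2$, let $Z\in W^{1,2}(\R^n,\R^n)$ be supported in $B_{3R/4}$, and let $g\in C^\infty(\overline{B_R})$. Then
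\begin{equation}\label{eq:dual}
\Big|\int g\,\dv Z\,dx\Big|\le C(n,q)\,[g]_{W^{s_q,q}(B_R)}\Big(\int|Z|^{q'-2}(\mathcal DZ)^2\,dx\Big)^{1/q'} .
\end{equation}
\end{lem}

\begin{proof}
For $q=2$ this is the Cauchy--Schwarz inequality, because $\dv Z=0$ a.e.\ on $\{Z=0\}$. Let $q<2$ and $s=s_q$, so that $q'>2$ and $(s-1)q'=-2$.

\emph{Step 1: localization.} Let $\bar g$ be the mean of $g$ on $B_R$. Take $\theta\in C_0^\infty(B_{7R/8};[0,1])$ with $\theta=1$ on $B_{3R/4}$ and $|D\theta|\le C/R$. Replacing $g$ by $\theta(g-\bar g)$ does not change the left-hand side of \eqref{eq:dual}. Moreover,
\[
[\theta(g-\bar g)]^q_{W^{s,q}(\R^n)}\le C[g]^q_{W^{s,q}(B_R)}+CR^{-sq}\int_{B_R}|g-\bar g|^q\,dx\le C[g]^q_{W^{s,q}(B_R)},
\]
where the last step is Jensen's inequality. So it suffices to prove \eqref{eq:dual} for $g\in C_0^\infty(\R^n)$, with the seminorm taken over $\R^n$.

\emph{Step 2: a reproducing formula.} Let $\phi\in C_0^\infty(B_1)$ be a radial mollifier and $\psi=\dv(x\phi)$. For $r>0$ let $\phi_r=r^{-n}\phi(\cdot/r)$, and define $\psi_r$ likewise. Then $\partial_r\phi_r=-\psi_r/r$. The function $r\mapsto\int(\phi_r*g)(\phi_r*\dv Z)\,dx$ tends to $\int g\dv Z\,dx$ as $r\to0$ and to $0$ as $r\to\infty$. Differentiating it, and using that $\phi$ and $\psi$ are even, we get
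\[
\Big|\int g\dv Z\,dx\Big|\le2\int_0^\infty\!\!\int|\psi_r*g|\,|\phi_r*\dv Z|\,dx\,\frac{dr}r .
\]
Since $\int\psi=0$, we have $|\psi_r*g(x)|^q\le Cr^{-n}\int_{B_r(0)}|\tau_hg(x)|^q\,dh$. By Fubini's theorem,
\[
\int_0^\infty\!\!\int r^{-sq}|\psi_r*g|^q\,dx\,\frac{dr}r\le C[g]^q_{W^{s,q}(\R^n)} .
\]
Put $N(x,r)=r\,|\phi_r*\dv Z(x)|$ and $d\mu=r^{-3}\,dr\,dx$. By H\"older's inequality, it remains to show that
\begin{equation}\label{eq:N}
\int N^{q'}\,d\mu\le C\int|Z|^{q'-2}(\mathcal DZ)^2\,dx .
\end{equation}

\emph{Step 3: splitting by amplitude.} For $\kappa>0$ let $Z^\kappa=(1-\kappa/|Z|)_+Z$. Then $|Z-Z^\kappa|\le\kappa$ and
\[
\dv Z^\kappa=\mathbf 1_{\{|Z|>\kappa\}}\Big[\Big(1-\frac\kappa{|Z|}\Big)\dv Z+\frac\kappa{|Z|}\Big\langle D|Z|,\frac Z{|Z|}\Big\rangle\Big].
\]
Hence $|\dv Z^\kappa|\le\Gamma_\kappa:=\mathbf 1_{\{|Z|>\kappa\}}\mathcal DZ$. In the convolution with $\dv(Z-Z^\kappa)$ we move the derivative onto $\phi_r$. With $M$ the Hardy--Littlewood maximal operator and $c_1=c_1(n)$, this gives
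\[
N(x,r)\le c_1\kappa+c_1r\,M\Gamma_\kappa(x).
\]
Thus $N(x,r)>2c_1\kappa$ forces $r>\kappa/M\Gamma_\kappa(x)$. By the $L^2$ bound for $M$,
\[
\mu\{N>2c_1\kappa\}\le\frac1{2\kappa^2}\int(M\Gamma_\kappa)^2\,dx\le\frac C{\kappa^2}\int_{\{|Z|>\kappa\}}(\mathcal DZ)^2\,dx .
\]
Multiply by $\kappa^{q'-1}$ and integrate over $\kappa>0$. Since $\int_0^{|Z|}\kappa^{q'-3}d\kappa=|Z|^{q'-2}/(q'-2)$, we obtain \eqref{eq:N}.
\end{proof}

The same splitting proves the following form of a theorem of Mironescu \cite{Mir}.

\begin{lem}\label{lem:Mir}
If $p>2$ and $Z\in W^{1,2}(\R^n,\R^n)$, then
\[
[Z]^p_{W^{2/p,p}(\R^n)}\le C(n,p)\int|Z|^{p-2}|DZ|^2\,dx .
\]
\end{lem}

\begin{proof}
Now let $\Gamma_\kappa=\mathbf 1_{\{|Z|>\kappa\}}|DZ|$, so that $|DZ^\kappa|\le\Gamma_\kappa$. The pointwise maximal inequality for Sobolev functions, applied to $Z^\kappa$, gives
\[
|Z(x)-Z(y)|\le2\kappa+C|x-y|\big(M\Gamma_\kappa(x)+M\Gamma_\kappa(y)\big)\qquad\text{for a.e.\ }(x,y).
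\]
So the set $\{|Z(x)-Z(y)|>3\kappa\}$ has measure at most $C\kappa^{-2}\int\Gamma_\kappa^2\,dx$ with respect to $|x-y|^{-n-2}dx\,dy$. Multiply by $\kappa^{p-1}$ and integrate in $\kappa$.
\end{proof}

\section{The regularization}\label{sec:reg}

We approximate on a flat torus $\T$, where gradient bounds follow from translation invariance. The next lemma is also used in Section \ref{sec:counter}.

\begin{lem}\label{lem:torus}
Let $\eps,\mu\ge0$, $v_0\in W^{1,\infty}(\T)$ and $g\in C^\infty(\T\times[0,S])$. The problem
\[
\partial_tv-\dv\big(A(Dv)+\eps Dv\big)+\mu v=g,\qquad v(\cdot,0)=v_0,
\]
has a unique weak solution $v\in C^0([0,S];L^2(\T))\cap L^p(0,S;W^{1,p}(\T))$. It satisfies
\begin{equation}\label{eq:lip}
\|Dv(\cdot,t)\|_\infty\le\Theta(t):=e^{-\mu t}\|Dv_0\|_\infty+\int_0^te^{-\mu(t-t')}\|Dg(\cdot,t')\|_\infty\,dt' .
\end{equation}
If $\eps>0$, then $D^2v$ and $\partial_tv$ belong to $L^2(\T\times(0,S))$.
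\end{lem}

\begin{proof}
The mean of $v$ solves a linear ordinary differential equation. On the functions of zero mean in $W^{1,p}(\T)$, the spatial operator $\mathcal A$ is continuous and monotone. It also satisfies $\|\mathcal Av\|_*\le C(1+\|v\|^{p-1})$ and $\langle\mathcal Av,v\rangle\ge c\|v\|^p-C$. Existence and uniqueness thus follow from the classical theorem on monotone evolution equations; see \cite[Chapter 2]{Lions} or \cite[Theorem 30.A]{Zei}.

Test the equation for $z=\tau_hv$ with $(z-|h|\Theta)_+$. By monotonicity and the identity $\Theta'+\mu\Theta=\|Dg\|_\infty$,
\[
\frac12\frac d{dt}\int_\T(z-|h|\Theta)_+^2\,dx\le\int_\T\big(\tau_hg-|h|\,\|Dg\|_\infty\big)(z-|h|\Theta)_+\,dx\le0 .
\]
Hence $\tau_hv\le|h|\Theta$ for every $h$, which is \eqref{eq:lip}. Testing with $z$ instead gives $\eps\iint|\tau_hDv|^2\le C|h|^2$. So $D^2v\in L^2$ if $\eps>0$. Since $A$ is locally Lipschitz, the equation then gives $\partial_tv\in L^2$.
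\end{proof}

Now let $u$ be a local weak solution of \eqref{eq:main} with $f\in L^{p'}_{loc}(\Omega_T)$, and fix $Q_R\Subset\Omega_T$. Choose $\theta\in C_0^\infty(\Omega_T)$ with $\theta=1$ near $\overline{Q_R}$, and regard $\Omega$ as a subset of a large torus $\T$. The function $\tilde u=\theta u$ solves
\[
\partial_t\tilde u-\dv A(D\tilde u)=g^0+\dv g^1\qquad\text{in }\T\times(0,T),
\]
where
\[
g^0=\theta f+u\,\partial_t\theta-\langle A(Du),D\theta\rangle,\qquad g^1=\theta A(Du)-A(D\tilde u).
\]
Both functions are in $L^{p'}$ and have compact support. Near $\overline{Q_R}$ we have $g^0=f$ and $g^1=0$.

For small $\eps\in(0,1]$, let $g^0_\eps$, $g^1_\eps$ and $f_\eps$ be space-time mollifications at scale $\eps$. Let $u_\eps$ be the solution given by Lemma \ref{lem:torus} of
\begin{equation}\label{eq:approx}
\partial_tu_\eps-\dv\big(A(Du_\eps)+\eps Du_\eps\big)=g^0_\eps+\dv g^1_\eps,\qquad u_\eps(\cdot,0)=0 .
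\end{equation}
On $Q_R$ the right-hand side equals $f_\eps$. Let $\mathcal F_{q,\eps}(R)$ be defined like $\mathcal F_q(R)$, with $f_\eps$ in place of $f$. By Jensen's inequality, it is at most the corresponding integral of $f$ over $B_{R+\eps}\times(t_0-R^2-\eps,t_0+\eps)$. Hence, under $(\mathrm H_q)$,
\begin{equation}\label{eq:data}
\limsup_{\eps\to0}\mathcal F_{q,\eps}(R)\le\mathcal F_q(R).
\end{equation}

\subsection{Uniform a priori estimates}

\begin{prop}[Comparison estimate]\label{prop:comp}
As $\eps\to0$, $H_{p/2}(Du_\eps)\to H_{p/2}(Du)$ in $L^2(Q_R)$. Consequently, on $Q_R$ and for every $\alpha\ge-\frac12$,
\[
P(Du_\eps)\to P(Du)\ \text{in }L^p,\quad A(Du_\eps)\to A(Du)\ \text{in }L^{p'},\quad\V(Du_\eps)\to\V(Du)\ \text{in }L^2 .
\]
\end{prop}

\begin{proof}
Here all norms are taken over $\T\times(0,T)$, and constants may depend on everything except $\eps$. Let $z=u_\eps-\tilde u$, and put
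\[
Y=\sup_t\|z(\cdot,t)\|^2_{L^2(\T)}+\|H_{p/2}(Du_\eps)-H_{p/2}(D\tilde u)\|_2^2,\qquad
o_\eps=\sum_{i=0}^1\|g^i_\eps-g^i\|_{p'} .
\]
Test the difference of the two equations with $z$. Lemma \ref{lem:mono} and the inequality $\langle Du_\eps,Dz\rangle\ge-\frac14|D\tilde u|^2$ give
\[
Y\le C\eps+Co_\eps\big(\|z\|_p+\|Dz\|_p\big).
\]
From $|\xi|\le\lambda+|H_{p/2}(\xi)|^{2/p}$ we get $\|Dz\|_p\le C(1+Y^{1/p})$. Poincar\'e's inequality gives $\|z\|_p\le C(\|Dz\|_p+Y^{1/2})$. Thus $Y\le C\eps+Co_\eps(1+Y^{1/2})$. Since $o_\eps\to0$, it follows that $Y\to0$.

The remaining assertions hold because $P$, $A$ and $\V$ are continuous functions of $H_{p/2}$, bounded by $|H_{p/2}|^{2/p}$, $|H_{p/2}|^{2/p'}$ and $|H_{p/2}|$ respectively.
\end{proof}

From now on, $P_\eps=P(Du_\eps)$ and $\E_\eps=\E(Du_\eps,D^2u_\eps)$. Integrands that contain a weight are understood to be zero where $P_\eps=0$.

\begin{prop}[Uniform Sobolev estimate]\label{prop:key}
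Let $1<q\le2$ and $\Lambda>0$, and let $w$ be a $K$-admissible weight such that
\begin{equation}\label{eq:wcond}
w(y)^{q'-1}\le\Lambda\,y^{p-q'}\qquad\text{for all }y>0 .
\end{equation}
Then, with $C=C(n,p,q,K)$,
\[
\int_{Q_{R/2}}w(P_\eps)\,\E_\eps\,dx\,dt\le\frac C{R^2}\int_{Q_R}w(P_\eps)\big(P_\eps^p+P_\eps^2\big)\,dx\,dt+C\Lambda^{q-1}\mathcal F_{q,\eps}(R).
\]
\end{prop}

\begin{proof}
Write $v=u_\eps$, $X=D^2v$, $P=P_\eps$ and $\E=\E_\eps$. Choose a smooth function $\zeta$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q_{R/2}$. We require that $\zeta(\cdot,t)$ be supported in $B_{3R/4}$, that $\zeta=0$ for $t\le t_0-\frac9{16}R^2$, and that $|D\zeta|^2+|\partial_t\zeta|\le C/R^2$. Put
\[
Z=\zeta^2\B(Dv),\qquad\Psi(y)=\int_0^yb(\sigma)\,d\sigma .
\]
Then $\B$ is the gradient of $\Psi\circ P$, and $0\le\Psi(y)\le y^2w(y)$ because $b$ is increasing. By Lemma \ref{lem:torus}, $\dv Z$ and all terms of \eqref{eq:approx} are in $L^2$. We multiply \eqref{eq:approx} by $-\dv Z$ and integrate over $B_R$, for a.e.\ $t\in(t_0-R^2,t_0)$.

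\emph{The time derivative.} In the sense of distributions in $t$,
\begin{equation}\label{eq:time}
-\int\partial_tv\,\dv Z\,dx=\frac d{dt}\int\zeta^2\Psi(P)\,dx-\int\Psi(P)\,\partial_t(\zeta^2)\,dx .
\end{equation}
For smooth $v$ this is an integration by parts. In general, apply it to mollifications $v^\varrho$ of $v$. Locally, $\partial_tv^\varrho\to\partial_tv$ strongly in $L^2$. The fields $\B(Dv^\varrho)$ converge to $\B(Dv)$ in $L^2$ and are bounded in $L^2(W^{1,2})$, so their divergences converge weakly. This proves \eqref{eq:time}. In particular, $t\mapsto\int\zeta^2\Psi(P)\,dx$ has an absolutely continuous representative.

\emph{The diffusion term.} For $W^{1,2}$ fields $F$ and $Z$, with $Z$ compactly supported, we have $\int\dv F\dv Z=\int\tr(DF\,DZ)$. Apply this to $F=A(Dv)+\eps Dv$. Only the set $\{P>0\}$ contributes, so
\[
\int\dv F\dv Z\,dx=\int_{\{P>0\}}\Big[\zeta^2\tr\big((DA+\eps I)X\,D\B\,X\big)+2\zeta\big\langle(DA+\eps I)X\B,D\zeta\big\rangle\Big]dx .
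\]
We use \eqref{eq:a1}, the first part of \eqref{eq:a2}, the identity $|X\B|=Pw|X\nu|$ and Young's inequality. Since $\eps\le1$, we obtain
\begin{equation}\label{eq:diff}
\int\dv F\dv Z\,dx\ge\frac1{2K}\int\zeta^2w\E\,dx-C\int w(P^p+P^2)|D\zeta|^2\,dx .
\end{equation}

\emph{The datum.} On $\{Z\ne0\}$ we have $|Z|=\zeta^2b$ and $Z/|Z|=\nu$. Hence
\begin{align*}
\dv Z&=\zeta^2\tr(D\B\,X)+2\zeta b\langle\nu,D\zeta\rangle,\\
\langle D|Z|,\nu\rangle&=\zeta^2b'\langle X\nu,\nu\rangle+2\zeta b\langle\nu,D\zeta\rangle .
\end{align*}
The second part of \eqref{eq:a2} gives
\[
(\mathcal DZ)^2\le CwP^{2-p}\big(\zeta^2w\E+wP^p|D\zeta|^2\big).
\]
Since $|Z|^{q'-2}\le(Pw)^{q'-2}$, condition \eqref{eq:wcond} yields
\[
|Z|^{q'-2}(\mathcal DZ)^2\le C\Lambda\big(\zeta^2w\E+wP^p|D\zeta|^2\big).
\]
By Lemma \ref{lem:dual} and Young's inequality,
\begin{equation}\label{eq:source}
\Big|\int f_\eps\dv Z\,dx\Big|\le\frac1{4K}\int\big(\zeta^2w\E+wP^p|D\zeta|^2\big)dx+C\Lambda^{q-1}[f_\eps(\cdot,t)]^q_{W^{s_q,q}(B_R)} .
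\end{equation}

The integral of $\zeta^2w\E$ is finite, because $Dv\in L^\infty$, $D^2v\in L^2$ and $w$ is bounded on bounded sets. So it can be absorbed, and \eqref{eq:time}--\eqref{eq:source} give
\[
\frac d{dt}\int\zeta^2\Psi(P)\,dx+\frac1{4K}\int\zeta^2w\E\,dx\le\frac C{R^2}\int_{B_R}w(P^p+P^2)\,dx+C\Lambda^{q-1}[f_\eps(\cdot,t)]^q_{W^{s_q,q}(B_R)} .
\]
Integrate over $(t_0-R^2,t_0)$. The boundary term is zero at the initial time and non-negative at the final time, so the claim follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The weight $w\equiv1$ is $1$-admissible and satisfies \eqref{eq:wcond} with $q=p'$ and $\Lambda=1$. Propositions \ref{prop:comp} and \ref{prop:key}, together with \eqref{eq:data}, give
\begin{equation}\label{eq:Ebound}
\limsup_{\eps\to0}\int_{Q_{R/2}}\E_\eps\,dx\,dt\le\frac C{R^2}\int_{Q_R}\big(P(Du)^p+P(Du)^2\big)\,dx\,dt+C\mathcal F_{p'}(R).
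\end{equation}
For $\alpha\ge0$, \eqref{eq:a3} gives $|D_x\V(Du_\eps)|^2\le2\E_\eps$. Since $\V(Du_\eps)\to\V(Du)$ in $L^2(Q_R)$, weak lower semicontinuity proves \eqref{eq:est}. A covering argument gives \eqref{eq:goal}.

Now let $\lambda=0$ and $p>2$. Then $\omega=1$, so $|Du_\eps|^{p-2}|D^2u_\eps|^2\le2\E_\eps$. Moreover, $Du_\eps\to Du$ in $L^p(Q_R)$, because $\xi$ is now a continuous function of $H_{p/2}(\xi)$. Apply Lemma \ref{lem:Mir} to $\eta Du_\eps$, with $\eta\in C_0^\infty(B_{R/2})$, and integrate in time. By \eqref{eq:Ebound} and Fatou's lemma, $\eta Du\in L^p(t_0-R^2/4,t_0;W^{2/p,p}(\R^n))$. A partition of unity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
In both cases $f\in L^{p'}_{loc}(\Omega_T)$, so Section \ref{sec:reg} applies. Put $\beta=2\alpha_q\in(-1,p-2]$, and note that
\[
\beta(q'-1)=p-q' .
\]
For $\alpha\ge\alpha_q$, \eqref{eq:a3} gives
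\begin{equation}\label{eq:Vbeta}
|D_x\V(Du_\eps)|^2\le2\Big(\frac{P_\eps}{P_\eps+\lambda}\Big)^\beta\E_\eps .
\end{equation}

Suppose first that $q\ge p'$, so that $\beta\ge0$. Take $w(y)=(y/(y+\lambda))^\beta\le1$. Then $b'=w\cdot(1+\beta\lambda/(y+\lambda))$, so $w$ is $(1+\beta)$-admissible. Condition \eqref{eq:wcond} holds with $\Lambda=\lambda^{q'-p}$, and $\Lambda^{q-1}=\lambda^{-\beta}$. Proposition \ref{prop:key} bounds the integral of \eqref{eq:Vbeta} over $Q_{R/2}$. We pass to the limit as in the previous proof.

Suppose now that $q<p'$, so that $-1<\beta<0$. For $\delta>0$ take $w(y)=(y+\delta)^\beta$. Then $(1+\beta)w\le b'\le w$, and \eqref{eq:wcond} holds with $\Lambda=1$. Also $w(y)(y^p+y^2)\le2(1+y^p)$. Apply Proposition \ref{prop:key} and let $\delta\downarrow0$. By monotone convergence,
\[
\int_{Q_{R/2}}P_\eps^\beta\,\E_\eps\,dx\,dt\le\frac C{R^2}\int_{Q_R}(1+P_\eps^p)\,dx\,dt+C\mathcal F_{q,\eps}(R).
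\]
We have $(y/(y+\lambda))^\beta\le1+\lambda^{-\beta}y^\beta$. So the last estimate and \eqref{eq:Ebound} bound the integral of \eqref{eq:Vbeta} uniformly as $\eps\to0$. This proves \eqref{eq:goal}.
\end{proof}

\section{The time derivative: proof of Theorem \ref{thm:5}}\label{sec:time}

By \eqref{eq:a3}, $|\dv A(Du_\eps)|\le CP_\eps^{(p-2)/2}\E_\eps^{1/2}$. Since $\frac1{p'}=\frac{p-2}{2p}+\frac12$, H\"older's inequality gives
\[
\|\dv A(Du_\eps)\|_{L^{p'}(Q_{R/2})}\le C\|P_\eps\|_{L^p(Q_R)}^{\frac{p-2}2}\Big(\int_{Q_{R/2}}\E_\eps\,dx\,dt\Big)^{\frac12}.
\]
By Proposition \ref{prop:comp}, $A(Du_\eps)\to A(Du)$ in $L^{p'}(Q_R)$. Using \eqref{eq:Ebound}, we conclude that the distribution $\dv A(Du)$ belongs to $L^{p'}(Q_{R/2})$, with norm at most $C\|P(Du)\|_{L^p(Q_R)}^{(p-2)/2}\mathcal M^{1/2}$. The theorem follows from $\partial_tu=\dv A(Du)+f$. \qed

\section{Optimality: proofs of Theorems \ref{thm:3} and \ref{thm:4}}\label{sec:counter}

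\subsection{The order of vanishing}

The substitution $u\mapsto\lambda u(x,\lambda^{p-2}t)$ maps solutions with threshold $1$ to solutions with threshold $\lambda$. The hypotheses on $G$ are invariant under dilations, and $T$ is arbitrary. We may therefore take $\lambda=1$. Let $\T=\R^n/2\pi\mathbb Z^n$, and for $j\in\mathbb N$ put
\[
\delta_j=4^{-j},\qquad h_j=\frac\pi2\,2^{-j}e_2,\qquad\Delta_j=G(\delta_j/4)-G(\delta_j/16).
\]
We first construct one cycle, which starts and ends at zero.

\begin{lem}\label{lem:cycle}
There are positive constants $c$, $C$, $\kappa$ and $j_0$, depending only on $n$ and $p$, with the following property. Let $j\ge j_0$ and $a_j=\kappa\,\delta_j^{2+2\alpha_q}$. Then there exist $S_j>0$ and a weak solution $v\in C^0([0,S_j];L^2(\T))$ of $\partial_tv-\dv A(Dv)=g$ such that
\begin{gather}
v(\cdot,0)=v(\cdot,S_j)=0,\qquad|v|\le C,\qquad|Dv|\le2,\label{eq:c1}\\
\int_0^{S_j}\|g(\cdot,t)\|^m_{W^{1,\infty}}\,dt\le Ca_j\qquad\text{for all }m\in[q,2],\label{eq:c2}\\
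\int_0^{S_j}\!\!\int_\T\frac{|\tau_{h_j}G(P(Dv))|^2}{|h_j|^2}\,dx\,dt\ge c\,a_j\Big(\frac{\Delta_j}{\delta_j^{\gamma_q}}\Big)^2 .\label{eq:c3}
\end{gather}
\end{lem}

\begin{proof}
Fix smooth, odd, $2\pi$-periodic functions $\psi$ and $\chi$ on $\R$ such that
\[
|\psi'|\le1,\qquad\psi'=1\ \text{on }[-1,1],\qquad\chi=0\ \text{on }[1,\pi],\qquad\chi'=1\ \text{on }[-\tfrac12,\tfrac12].
\]
Fix also $\vartheta\in C_0^\infty((0,1);[0,1])$ with $\vartheta=1$ on $[\frac13,\frac23]$. Write $\delta=\delta_j$ and $N=2^j=\delta^{-1/2}$. Let $\ell=\kappa\delta^{2-p}$, with $\kappa\in(0,1]$ to be chosen. Then
\begin{equation}\label{eq:aj}
a_j=\ell\,\delta^{(p-1)q},\qquad a_j\,\delta^{-2\gamma_q}=\ell/\delta .
\end{equation}
Define
\[
U_0(x)=(1-\delta)\psi(x_1)+\delta\sin(Nx_2),\qquad U(x,t)=U_0(x)+\delta\,\vartheta(t/\ell)\,\chi(x_1).
\]
We have $|DU_0|^2\le(1-\delta)^2+\delta\le1$, so $A(DU_0)=0$.

\emph{Step 1: the flux of $U$.} We claim that
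\begin{equation}\label{eq:flux}
|\dv A(DU)|\le C\delta^{p-1},
\end{equation}
with $C$ independent of $j$ and $\kappa$. For $1\le|x_1|\le\pi$ we have $U=U_0$, and the flux vanishes. For $|x_1|\le1$,
\begin{align*}
DU&=\big(1+\delta(\vartheta\chi'-1),\ \sqrt\delta\cos(Nx_2),\ 0,\dots,0\big),\\
D^2U&=\operatorname{diag}\big(\delta\vartheta\chi'',\ -\sin(Nx_2),\ 0,\dots,0\big).
\end{align*}
Hence $P(DU)\le C\delta$ and $|D^2U|\le C$. Where $P(DU)>0$, the unit vector $\nu=DU/|DU|$ satisfies $\nu_2^2\le\delta$, and so $|\langle D^2U\nu,\nu\rangle|\le C\delta$. The formula for $DA$ in the proof of Lemma \ref{lem:alg} gives
\[
|\dv A(DU)|\le CP^{p-2}|\langle D^2U\nu,\nu\rangle|+CP^{p-1}|D^2U|\le C\delta^{p-1}.
\]

\emph{Step 2: the solution with datum $\partial_tU$.} Let $V$ be the solution on $\T\times(0,\ell)$ of
\[
\partial_tV-\dv A(DV)=\partial_tU,\qquad V(\cdot,0)=U_0,
\]
given by Lemma \ref{lem:torus}. Note that the datum $\partial_tU=\delta\ell^{-1}\vartheta'(t/\ell)\chi(x_1)$ does not depend on $x_2$. By \eqref{eq:lip}, $|DV|\le1+C\delta\le2$ for $j\ge j_0$.

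The difference $z=V-U$ vanishes at $t=0$ and solves
\[
\partial_tz-\dv\big(A(DV)-A(DU)\big)=\dv A(DU).
\]
Test this equation with $z$, and use Lemma \ref{lem:mono} and \eqref{eq:flux}. We first get $\sup_t\|z\|_{L^2(\T)}\le C\delta^{p-1}\ell$, and then
\begin{equation}\label{eq:close}
\int_0^\ell\!\!\int_\T\big|P(DV)^{p/2}-P(DU)^{p/2}\big|^2\,dx\,dt\le C\delta^{2p-2}\ell^2=C\kappa\,\delta^p\ell,
\end{equation}
again with $C$ independent of $j$ and $\kappa$.

\emph{Step 3: $P(DV)$ oscillates.} The set
\[
E=\big\{(x,t):\ |x_1|\le\tfrac12,\ \ \cos^2(Nx_2)\ge\tfrac{15}{16},\ \ \tfrac\ell3\le t\le\tfrac{2\ell}3\big\}
\]
has measure $c_0\ell$, with $c_0=c_0(n)>0$. On $E$ and on $E+(h_j,0)$ we have $|DU|^2=1+\delta\cos^2(Nx_2)$. The translation by $h_j$ turns $\cos^2(Nx_2)$ into $\sin^2(Nx_2)$. Since $\frac25y\le\sqrt{1+y}-1\le\frac12y$ on $[0,1]$,
\[
P(DU)\ge\tfrac38\delta\quad\text{on }E,\qquad P(DU)\le\tfrac1{32}\delta\quad\text{on }E+(h_j,0).
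\]
By \eqref{eq:close} and Chebyshev's inequality, the two bounds
\[
P(DV(x,t))\ge\delta/4,\qquad P(DV(x+h_j,t))\le\delta/16
\]
hold for all $(x,t)\in E$ outside a set of measure $C\kappa\ell$. Fix $\kappa$ so that $C\kappa\le c_0/2$. As $G$ is non-decreasing,
\begin{equation}\label{eq:gain}
\int_0^\ell\!\!\int_\T\frac{|\tau_{h_j}G(P(DV))|^2}{|h_j|^2}\,dx\,dt\ge c\,\frac\ell\delta\,\Delta_j^2 .
\end{equation}

\emph{Step 4: closing the cycle.} Choose $L\ge1$ with $L^{1-q}\le a_j$, which is possible because $q>1$. We build $v$ in four consecutive phases. In each of them, $t$ is measured from the start of the phase.
\begin{enumerate}
\item For a time $L$, let $v=(t/L)U_0$ and $g=U_0/L$. The flux vanishes, since $|Dv|\le1$.
\item For a time $\ell$, let $v=V$ and $g=\partial_tU$.
\item For a time $L$, let $v$ solve $\partial_tv-\dv A(Dv)+v/L=0$, starting from $V(\cdot,\ell)$, and put $g=-v/L$. By \eqref{eq:lip}, $|Dv|\le2e^{-t/L}$. So the final state $W$ of this phase satisfies $|DW|\le2/e<1$.
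\item For a time $L$, let $v=(1-t/L)W$ and $g=-W/L$. The flux vanishes again.
\end{enumerate}
Put $S_j=3L+\ell$. The function $v$ is continuous in $L^2(\T)$ and solves the equation on $(0,S_j)$. It has zero mean at all times and $|Dv|\le2$, so \eqref{eq:c1} holds.

In the second phase, $\|g\|_{W^{1,\infty}}\le C\delta^{p-1}$. In the other three, $\|g\|_{W^{1,\infty}}\le C/L$. Hence, for $m\in[q,2]$,
\[
\int_0^{S_j}\|g\|^m_{W^{1,\infty}}\,dt\le C\ell\,\delta^{(p-1)q}+CL^{1-q}\le Ca_j .
\]
This is \eqref{eq:c2}. Finally, \eqref{eq:c3} follows from \eqref{eq:gain} and \eqref{eq:aj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The sequence $\Delta_j\delta_j^{-\gamma_q}$ is unbounded. Otherwise $G(\delta_j/4)=\sum_{l\ge j}\Delta_l\le C\delta_j^{\gamma_q}$ for all $j$, which contradicts the hypothesis on $G$ by monotonicity. Also $a_j\to0$. We can thus choose indices $j_i\ge j_0$ such that
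\[
a_{j_i}\le2^{-i},\qquad\Delta_{j_i}^2\ge2^i\delta_{j_i}^{2\gamma_q}.
\]
Put $M_i=\lceil2^{-i}/a_{j_i}\rceil$, so that $2^{-i}\le M_ia_{j_i}\le2^{1-i}$. Let $I_i\subset(T/4,T/2)$ be disjoint intervals that converge to $T/2$. Choose integers $k_i\ge i$ with $M_iS_{j_i}k_i^{-2}\le|I_i|$.

Let $(v_i,g_i)$ be the cycle with index $j_i$, viewed as a periodic solution on $\R^n$. The pair
\[
k_i^{-1}v_i(k_ix,k_i^2t),\qquad k_i\,g_i(k_ix,k_i^2t)
\]
solves the same equation, on a time interval of length $S_{j_i}k_i^{-2}$. Define $(u,f)$ by placing $M_i$ consecutive copies of this pair in $I_i$, and by $u=f=0$ at all remaining times.

For $m\in[q,2]$ we have $(1+s_m)m=2$. So \eqref{eq:c2} gives
\[
\int_0^T\big(\|f\|_\infty^{1-s_m}\|f\|_{W^{1,\infty}}^{s_m}\big)^m\,dt\le C\sum_ik_i^{(1+s_m)m-2}M_ia_{j_i}<\infty .
\]
By \eqref{eq:interp}, $f$ has the stated regularity. Moreover $|Du|\le2$, and $|u|\le C/k_i$ on $I_i$, so $u\in C^0([0,T];L^2(\Omega))$. Each copy, extended by zero, is a weak solution, and different copies occupy disjoint time intervals. The series for $u$, $A(Du)$ and $f$ converge in $L^1(\Omega_T)$. Hence $u$ is a local weak solution of \eqref{eq:main}.

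Suppose that $G(P(Du))\in L^2(T/4,T/2;W^{1,2}(B))$ for some ball $B\Subset\Omega$. Let $B'$ be the concentric ball of half the radius, and let $h=h_{j_i}/k_i$. For large $i$, the ball $B'$ contains at least $c|B|k_i^n$ period cells of side $2\pi/k_i$. By \eqref{eq:c3} and a change of variables,
\[
\int_{I_i}\!\int_B|D_xG(P(Du))|^2\,dx\,dt\ge\int_{I_i}\!\int_{B'}\frac{|\tau_hG(P(Du))|^2}{|h|^2}\,dx\,dt\ge c|B|\,M_ia_{j_i}2^i\ge c|B| .
\]
Summing over $i$ gives a contradiction.

For the last assertion, take $G=\G$ with $\alpha<\alpha_q$. Since $|\V(Du)|=\G(P(Du))$, property \eqref{eq:goal} fails. The datum satisfies $(\mathrm H_m)$ for all $m\in[q,2]$, and hence the hypotheses of Theorem \ref{thm:2}. The choice $q=p'$ covers Theorem \ref{thm:1}.
\end{proof}

\subsection{The class of data}

We superpose bumps of many scales, as in the stationary examples of \cite[Section 2]{Kim}. Concentrating them on short time intervals makes the construction work in the plane as well.

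\begin{proof}[Proof of Theorem \ref{thm:4}]
Assume that $0\in\Omega$, and write $x'=(x_1,x_2)$ and $s=(p-2)/p$. Fix $\varphi\in C_0^\infty(\R^2)$, supported in the unit disc, with $|D\varphi|>\lambda$ somewhere. For $i\ge2$, the functions
\[
\varphi_i(x')=4^{-i}\varphi\big(4^i(x'-y_i)\big),\qquad y_i=(2^{-i},0),
\]
have disjoint supports. Take consecutive disjoint intervals $I_J\subset(T/4,T/2)$ of length $cJ^{-2}$, for $J\ge1$. Take $\vartheta_J\in C_0^\infty(I_J;[0,1])$ equal to $1$ on the middle third of $I_J$, with $|\vartheta_J'|\le CJ^2$. Define
\[
u(x,t)=\sum_{J\ge1}\vartheta_J(t)\sum_{i=J+1}^{2J}\varphi_i(x'),\qquad f=\partial_tu-\dv A(Du).
\]
The function $u$ is Lipschitz in $(x,t)$.

Fix $t\in I_J$. Then
\[
\|\partial_tu(\cdot,t)\|_{W^{1,p'}(\R^2)}\le CJ^2\sum_{i>J}4^{-2i/p'}\le C .
\]
Next, $\dv A(Du)=\sum_{i=J+1}^{2J}F_i$, where
\[
F_i(x')=4^iF\big(4^i(x'-y_i)\big),\qquad F=\dv A\big(\vartheta_J(t)D\varphi\big).
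\]
Since $p>2$, the matrix $DA$ is locally H\"older continuous with exponent $\sigma=\min\{1,p-2\}>s$. So $F$ is supported in the unit disc and bounded in $C^{0,\sigma}$, uniformly in $t$ and $J$. As $1-2/p'=-s$, we get
\[
\|F_i\|_{L^{p'}(\R^2)}\le C4^{-is},\qquad\|\tau_{h'}F_i\|_{L^{p'}(\R^2)}\le C4^{-is}\min\{1,(4^i|h'|)^\sigma\}.
\]
For $\eta\in C_0^\infty(\Omega)$ and $|h|<1$, it follows that
\[
|h|^{-s}\|\tau_h(\eta f)\|_{L^{p'}(\R^n)}\le C|h|^{1-s}+C\,\Sigma(h),\qquad
\Sigma(h)=\sum_{i=J+1}^{2J}\min\big\{(4^i|h|)^{-s},(4^i|h|)^{\sigma-s}\big\}.
\]
Here $\Sigma\le C$ and $\int\Sigma(h)|h|^{-n}dh\le CJ$. Therefore
\[
\|\eta f(\cdot,t)\|_{B^s_{p',d}}\le CJ^{1/d}\qquad\text{for }t\in I_J,\quad1\le d\le\infty .
\]
The series $\sum_JJ^{-2+m/d}$ converges for $m<d$. So $f$ has the stated regularity, and $u$ is a local weak solution.

On the other hand, $\V(D\varphi)$ is Lipschitz, compactly supported and not identically zero. Its Dirichlet integral over $\R^2$ is thus positive, and it is invariant under the scaling that defines $\varphi_i$. For a ball $B\Subset\Omega$ centred at $0$ and all large $J$, we conclude that
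\[
\int_{I_J}\int_B|D_x\V(Du)|^2\,dx\,dt\ge c\,J\,|I_J|\ge\frac cJ .
\]
The sum over $J$ diverges, so \eqref{eq:goal} fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amb} P. Ambrosio, \emph{Sharp Sobolev regularity for widely degenerate parabolic equations}, Calc. Var. Partial Differential Equations \textbf{64} (2025), Paper No. 32; arXiv:2407.05432.

\bibitem{AGP} P. Ambrosio, A. G. Grimaldi, A. Passarelli di Napoli, \emph{On the second-order regularity of solutions to widely singular or degenerate elliptic equations}, Ann. Mat. Pura Appl. \textbf{205} (2026), 327--364.

\bibitem{AP} P. Ambrosio, A. Passarelli di Napoli, \emph{Regularity results for a class of widely degenerate parabolic equations}, Adv. Calc. Var. \textbf{17} (2024), 805--829.

\bibitem{BCS} L. Brasco, G. Carlier, F. Santambrogio, \emph{Congested traffic dynamics, weak flows and very degenerate elliptic equations}, J. Math. Pures Appl. (9) \textbf{93} (2010), 652--671.

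\bibitem{BS} L. Brasco, F. Santambrogio, \emph{A sharp estimate \`a la Calder\'on--Zygmund for the $p$-Laplacian}, Commun. Contemp. Math. \textbf{20} (2018), 1750030.

\bibitem{CM} A. Cianchi, V. G. Maz'ya, \emph{Second-order regularity for parabolic $p$-Laplace problems}, J. Geom. Anal. \textbf{30} (2020), 1565--1583.

\bibitem{DMS} F. Duzaar, G. Mingione, K. Steffen, \emph{Parabolic systems with polynomial growth and regularity}, Mem. Amer. Math. Soc. \textbf{214} (2011).

\bibitem{GP} A. Gentile, A. Passarelli di Napoli, \emph{Higher regularity for weak solutions to degenerate parabolic problems}, Calc. Var. Partial Differential Equations \textbf{62} (2023), Paper No. 225.

\bibitem{ISV} F. Iandoli, B. Sciunzi, D. Vuono, \emph{On the second-order regularity of widely degenerate elliptic systems}, preprint (2026), arXiv:2607.12543.

\bibitem{IK} C. Irving, L. Koch, \emph{Boundary regularity results for minimisers of convex functionals with $(p,q)$-growth}, Adv. Nonlinear Anal. \textbf{12} (2023).

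\bibitem{Kim} S. Kim, \emph{Sharp source thresholds and higher-order Sobolev regularity for degenerate elliptic equations}, preprint (2026), arXiv:2612.09698.

\bibitem{Lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Gauthier-Villars, Paris, 1969.

\bibitem{Mir} P. Mironescu, \emph{Superposition with subunitary powers in Sobolev spaces}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 483--487.

\bibitem{Tri} H. Triebel, \emph{Theory of Function Spaces}, Monogr. Math. 78, Birkh\"auser, Basel, 1983.

\bibitem{Zei} E. Zeidler, \emph{Nonlinear Functional Analysis and its Applications II/B: Nonlinear Monotone Operators}, Springer, New York, 1990.

\end{thebibliography}
\end{document}
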